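\documentclass[aps, pra, reprint, nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathds{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Irreversibility of decorrelating processes: measuring entropy production at the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropy produced in a forward-backward cycle is a relative entropy between nearly singular states, which makes it hard to infer from data. A recent cavity-QED experiment kept its estimate finite by Bayesian averaging, and asked whether another quantifier should be used. We construct an estimator that measures one copy at a time, updates its settings once, and attains the quantum Cram\'er-Rao bound uniformly, rank-deficient states included. For dephasing, complete decorrelation and local thermalization, its mean squared error after $N$ runs is $[V+o(1)]/N$, where $V$ is the variance of the stochastic entropy production. Fixed or local tomography loses a factor of order $\ln^2N$ in the worst case, however the data are analyzed. If the process is unknown and the two states obey $\rho\le\kappa\sigma$, the required number of runs drops from order $\kappa^2$ to order $\kappa$. Finally, no finite extensive replacement for the relative entropy converges uniformly faster than $N^{-1/4}$ under fixed or local tomography.
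\end{abstract}
\maketitle

\section{Introduction}

A process is irreversible when undoing the controlled part of the dynamics fails to restore the initial state. Quantum thermodynamics measures this failure by the entropy production, a Kullback-Leibler-Umegaki (KLU) divergence between two density matrices~\cite{Landi}. Its value is very sensitive to their smallest eigenvalues, which are difficult to resolve.

C{\oe}uret Cauquil \emph{et al.}~\cite{CC} met this difficulty when they erased the correlations between a Rydberg atom and a cavity field. Maximum-likelihood tomography gave spurious infinities, so they averaged the divergence over the Bayesian posterior. The result is finite, but it carries no guarantee on its distance from the true value. They closed by asking whether the KLU divergence is adequate, or whether a more robust quantifier should replace it.

For probability distributions with a bounded likelihood ratio, the optimal estimation rates are known~\cite{HJW,Bu}. In the quantum case, Hayashi~\cite{Hayashi} attained the Cram\'er-Rao bound with finite-size control, using a known reference state and a collective measurement. Collective estimators are also efficient for polynomial functionals~\cite{Dasgupta} and sample-optimal for the von Neumann entropy~\cite{CGW}. With single copies, the standard two-stage argument gives efficiency at regular points of a model~\cite{BNG}. Sreekumar and Berta~\cite{SB} derived limit laws for plug-in estimates with both states unknown, assuming that the estimated states lie within the true supports. Song~\cite{Song} bounded the risk of entropy estimation under projective-design measurements. To our knowledge, no single-copy estimator has been shown to be efficient uniformly up to the boundary of state space, where the difficulty of Ref.~\cite{CC} arises.

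We construct such an estimator and show that it needs no more adaptivity than is unavoidable. It combines the one-step correction of classical statistics~\cite{vdV}, projected least squares~\cite{Guta}, and tomography in an estimated eigenbasis~\cite{Mahler,CHLLS,FO}. Doubly logarithmic numbers of adaptive rounds, which we also use, appear in Gaussian tomography~\cite{jam}. The step that controls the boundary is a new stability bound for the gradient of the divergence, in which the smallest eigenvalue enters only through its logarithm.

Section~\ref{sec:tpm} defines the quantities to be estimated, and Sec.~\ref{sec:model} the allowed measurements. Section~\ref{sec:rec} gives the estimator and the matching limits. Section~\ref{sec:env} applies them to the four cycles of Ref.~\cite{CC}, and Sec.~\ref{sec:concl} concludes. The proofs are in the appendices. All results are analytical.

\section{Two-point measurement}\label{sec:tpm}

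A forward unitary takes $\rho_0$ to $\rho_\tau$. An environment then produces $\tilde\rho_0=\mathcal E(\rho_\tau)$, and the backward unitary gives $\tilde\rho_\tau$. The mean entropy production is~\cite{Landi,CC}
\begin{equation}
\Sigma=D(\rho_\tau\|\tilde\rho_0)=D(\rho_0\|\tilde\rho_\tau),
\end{equation}
with $D(\rho\|\sigma)=\Tr\rho(\ln\rho-\ln\sigma)$. We treat two situations.

For a \emph{known process}, only $\rho=\rho_\tau$ is measured. Write $\rho_a$ and $\rho_c$ for its atom and cavity marginals, and $S(X)=-\Tr X\ln X$. The three decorrelating processes give
\begin{align}
\Sigma_{\rm deph}&=S(\Delta\rho)-S(\rho),\nonumber\\
\Sigma_{\rm decor}&=S(\rho_a)+S(\rho_c)-S(\rho),\label{eq:three}\\
\Sigma_{\rm therm}&=S(\rho_a)-S(\rho)-\Tr\rho_c\ln\zeta .\nonumber
\end{align}
Here $\Delta$ dephases one or both subsystems in the energy basis, and $\zeta>0$ is a known Gibbs state. We set $\omega=\rho$ and let $\cC$ be the set of all states. In the bounds below, $\kappa$ is then to be read as $1$.

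For an \emph{unknown process}, both $\rho=\rho_0$ and $\sigma=\tilde\rho_\tau$ are measured, and $\Sigma=D(\rho\|\sigma)$. We set $\omega=\rho\oplus\sigma$ and, for a given $\kappa\ge2$,
\begin{equation}
\cC=\{\rho\oplus\sigma:\ \rho\le\kappa\sigma\}.
\end{equation}
Both states may be singular. Some such restriction is needed. For $\rho={\rm diag}(1,0)$ and $\sigma={\rm diag}(s,1-s)$, all values $s\ll1/N$ give almost the same data in $N$ runs, while $\Sigma=-\ln s$ is unbounded.

In both situations $\cC$ is convex and compact, and the formulas for $\Sigma$ extend to positive definite matrices $\Omega$ of any trace. Up to a multiple of the identity on each block, the gradient of $\Sigma$ is
\begin{equation}
J(\Omega)=\ln\Omega-\ln\mathcal E(\Omega)
\end{equation}
for a known process, with $\mathcal E(\Omega)=\Delta\Omega$, $\Omega_a\otimes\Omega_c$ or $\Omega_a\otimes\zeta$. For an unknown process it is $J(A\oplus B)=K\oplus(-L)$, where
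\begin{equation}
K=\ln A-\ln B,\quad L=\int_0^\infty\!\frac1{B+s}\,A\,\frac1{B+s}\,ds .
\end{equation}
Note that $A\le\kappa B$ implies $0\le L\le\kappa$, and that $\Tr BL=\Tr A$.

Let $v_\omega(T)$ be the sum of the variances of the blocks of $T$ in the corresponding blocks of $\omega$. The precision limit will be
\begin{equation}
V(\omega)=v_\omega\big(J(\omega)\big),
\end{equation}
with logarithms and inverses taken on supports. For a known process, $V$ is the variance of the stochastic entropy production of the two-point scheme. For an unknown process, $V=\Var_\rho K+\Var_\sigma L$.

Whenever $\rho\le\kappa\sigma$,
\begin{equation}\label{eq:Vbound}
\Var_\rho K\le\kappa-1,\qquad \Var_\sigma L\le\kappa-1 .
\end{equation}
The second bound follows from $L^2\le\kappa L$. For the first, draw eigenvalues $r_i$ of $\rho$ and $s_j$ of $\sigma$ with probability $r_i|\langle r_i|s_j\rangle|^2$~\cite{NS}, and put $y=r_i/s_j$. Then $\Tr\rho K^2=\E\ln^2y\le\E(y+1/y-2)$. Moreover $\E y=\Tr\rho^2\sigma^{-1}\le\kappa$ and $\E(1/y)\le1$.

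\section{Measurement model}\label{sec:model}

The system is a two-level atom and a truncated cavity mode, of total dimension $d\ge4$. Reference~\cite{CC} uses $d=8$ and aims at the intermediate state
\begin{equation}
\ket\psi=(\ket{e0}+\ket{g1})/\sqrt2 .
\end{equation}
Each block of $\omega$ is prepared in $N$ independent runs. The risk of an estimate $\hat\Sigma$ is its mean squared error $R(\omega)=\E(\hat\Sigma-\Sigma)^2$.

A single-copy scheme measures each run separately. We call it \emph{fixed} if its settings do not depend on the outcomes of earlier runs. We call it \emph{local} if every effect matrix is a sum of products of positive atom and cavity operators; a local scheme may be adaptive. Detecting the atom and probing the field separately, as in Ref.~\cite{CC}, is local. Our scheme assumes that arbitrary joint measurements on one atom-cavity pair can be performed ideally.

Below, $C$ denotes numerical constants unless stated otherwise. The operator and Schatten norms are $\|\cdot\|$ and $\|\cdot\|_p$.

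\section{Entropy production reconstruction}\label{sec:rec}

\subsection*{Estimating the density matrices: adaptive least squares}

Choose a number of rounds $k\ge1$ and a batch size $n\ge d^3$, with $m=N-kn\ge n$. Define
\begin{equation}\label{eq:H}
\begin{gathered}
\eta=\sqrt{d^3/n},\qquad \theta=\min(2,10^3\eta),\\
H_0=2,\qquad H_j=\sqrt{\theta H_{j-1}} .
\end{gathered}
\end{equation}
Start from $\omega_0\in\cC$ with maximally mixed blocks. To each estimate $\omega_j$ attach the full-rank matrix $\Omega_j=\omega_j+(H_j^2/d)\one$.

In round $j$, diagonalize each block of $\Omega_{j-1}$, with eigenvectors $\ket i$ and eigenvalues $a_i$. Measure $n$ runs of that block with the effects
\begin{equation}\label{eq:povm}
\frac{\ket i\bra i}{d},\qquad
\frac{(\ket i+\gamma\ket l)(\bra i+\bar\gamma\bra l)}{4d},
\end{equation}
where $i<l$ and $\gamma^4=1$. These sum to $\one$. For the two types of outcome, record respectively the matrices
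\begin{equation}\label{eq:xi}
d\,\ket i\bra i,\qquad d\,(\bar\gamma\ket i\bra l+\gamma\ket l\bra i).
\end{equation}
Let $\bar\omega_j$ be the blockwise average of the records. The new estimate $\omega_j$ is the point of $\cC$ nearest to $\bar\omega_j$ in the norm
\begin{equation}
\|X\|_{\Omega_{j-1}}^2=\sum_{\rm blocks}\sum_{i,l}\frac{|X_{il}|^2}{a_i+a_l}.
\end{equation}
Finding it is a convex program, and no prior is involved.

\subsection*{Estimating the entropy production: a tangent observable}

During round $k$, use the remaining $m$ runs of each block to measure the corresponding block of the observable $J(\Omega_{k-1})$. Let $\bar J$ be the sum of the sample means. Put $\mu=1/N$ and $\Sigma_\mu(\omega)=\Sigma(\omega+\mu\one)$, except that the linear term in Eq.~\eqref{eq:three} is not shifted. Our estimate is
\begin{equation}\label{eq:est}
\hat\Sigma=\Sigma_\mu(\omega_k)+\bar J-\Tr[\omega_kJ(\Omega_{k-1})].
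\end{equation}
It is finite for every dataset, and the settings are updated $k-1$ times.

\begin{theorem}\label{th:up}
There is a numerical constant $C$ such that, for every $\omega\in\cC$,
\begin{equation}\label{eq:main}
\sqrt{R(\omega)}\le\sqrt{\frac{V(\omega)}{m}}+C\kappa\ln N\left(\frac{d^3}{n}\right)^{1-2^{-k}}.
\end{equation}
\end{theorem}

The proof occupies Appendices~\ref{app:stab}--\ref{app:up}. It makes no assumption on ranks, gaps or smallest eigenvalues.

Two choices of parameters are useful. For $k=2$ and $n=\lceil N^{6/7}\rceil$, at fixed $d$, $\kappa$ and $\zeta$,
\begin{equation}\label{eq:eff}
\sqrt{NR(\omega)}\le\sqrt{V(\omega)}+O(N^{-1/7}\ln N)
\end{equation}
uniformly on $\cC$. For $k=\lceil\log_2\ln N\rceil$ and $n=\lfloor N/2k\rfloor$, we have $(n/d^3)^{2^{-k}}\le e$. Equation~\eqref{eq:Vbound} then gives, for an unknown process,
\begin{equation}\label{eq:loglog}
\sqrt{R(\omega)}\le2\sqrt{\frac\kappa N}+C\,\frac{\kappa d^3\ln N\,\ln\ln N}{N}.
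\end{equation}
An error $\varepsilon$ thus costs $O(\kappa/\varepsilon^2)$ runs, plus $\kappa d^3/\varepsilon$ runs up to logarithmic factors.

The same data supply error bars. If $V(\omega)>0$, the two-round estimate is asymptotically normal around $\Sigma$, and the sample variances of the $m$ runs estimate $V$ consistently (Appendix~\ref{app:up}).

There is also a one-sided guarantee at every $N$. Since $D$ is jointly convex and homogeneous, it lies above its tangent plane at $\Omega_{k-1}$:
\begin{equation}\label{eq:wit}
D(\rho\|\sigma)\ge1+\Tr\rho K-\Tr\sigma L .
\end{equation}
Such bounds are familiar in statistics and in key distribution~\cite{NWJ,WLC}. This one holds even if $\rho\le\kappa\sigma$ fails. Its right side is the conditional mean of $1+\bar J$, an average of bounded variables, so Hoeffding's inequality turns it into a lower confidence limit.

\subsection*{Arbitrary measurements: the quantum limit}

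The leading term of Eq.~\eqref{eq:eff} cannot be improved, even locally.

\begin{theorem}\label{th:cr}
For every nonempty relatively open $\mathcal U\subseteq\cC$,
\begin{equation}
\lim_{N\to\infty}N\inf\,\sup_{\omega\in\mathcal U}R(\omega)=\sup_{\omega\in\mathcal U}V(\omega).
\end{equation}
The infimum is over all estimators and all measurements, collective ones included. The two-round scheme attains the limit for all $\mathcal U$ at once.
\end{theorem}

For an unknown process, $\max_\cC V$ lies between $\kappa-1$ and $2(\kappa-1)$. The upper value is Eq.~\eqref{eq:Vbound}. The lower value is attained by the diagonal example of Sec.~\ref{sec:tpm} with $s=1/\kappa$.

\subsection*{Fixed or local measurements: blind directions}

Removing either adaptivity or joint atom-cavity measurements changes the rate.

\begin{theorem}\label{th:fixed}
Consider any single-copy scheme that is fixed or local, with any data analysis.

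(a) For each known process and each neighborhood $\mathcal U$ of $\ket\psi\bra\psi$, there is $c>0$, independent of the scheme, such that for all large $N$
\begin{equation}
\sup_{\mathcal U}R\ge c\,\ln^2N/N .
\end{equation}

(b) For an unknown process and $N\ge\kappa^2$,
\begin{equation}
\sup_\cC R\ge c\,(\kappa^2+\ln^2N)/N,
\end{equation}
where $c>0$ depends only on $d$.

Every fixed informationally complete measurement attains both orders with a suitable analysis.
\end{theorem}

Theorems~\ref{th:cr} and~\ref{th:fixed} are proved in Appendix~\ref{app:low}. Theorem~\ref{th:fixed} covers the Bayesian estimate of Ref.~\cite{CC}, for any prior. At fixed $d$, Eq.~\eqref{eq:est} improves its asymptotic worst-case risk by a factor of order at least $\ln^2N$ for a known process. For an unknown process the factor is of order at least $\kappa+\ln^2N/\kappa$.

\subsection*{Replacing the divergence: extensive quantifiers}

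One could hope to keep the measurement and change the quantifier. Call $\cQ(\rho,\sigma)\in[0,\infty]$ \emph{admissible} if it is additive over independent cycles, does not increase when a channel acts on both states, and assigns $\ln2$ to the ideal dephasing cycle. These are the usual axioms for a relative entropy~\cite{GT}. Examples are $D$ and $-\ln F$, where $F=\|\sqrt\rho\sqrt\sigma\|_1^2$ is the fidelity. We keep away from orthogonal states by requiring $F\ge1/16$.

\begin{theorem}\label{th:rep}
Let $\cQ$ be admissible and finite on all pairs with $F\ge1/16$. On this set, every fixed or local scheme estimates $\cQ$ with worst-case root-mean-square error at least $cN^{-1/4}$, where $c>0$ depends only on $d$. For $\cQ=-\ln F$, $k$ rounds of adaptive least squares give an error at most $C\eta^{1-2^{-k}}$.
\end{theorem}

The proof is in Appendix~\ref{app:rep}. Taking $k=1$ shows that $-\ln F$ has the best rate available to any such replacement under fixed tomography. With $k=\lceil\log_2\ln N\rceil$, its error falls to $O(\sqrt{\ln\ln N/N})$.

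\section{Application to the environments}\label{sec:env}

We now evaluate $V$ for the ideal cycles of Ref.~\cite{CC}. By unitary invariance we may take $\rho=\ket\psi\bra\psi$ and $\sigma=\mathcal E(\rho)$.

\subsection*{No environment action}

For $\sigma=\rho$, both $\Sigma$ and $V$ vanish. With $k=2$ and $n=\lfloor N/3\rfloor$, the apparent irreversibility due to sampling is $O(N^{-3/4}\ln N)$. With the parameters of Eq.~\eqref{eq:loglog} it is $O(\ln N\ln\ln N/N)$.

\subsection*{Local dephasing}

Here $L=2\rho$, so $V=1$ if the process is treated as unknown. If it is known, $V=0$ at the ideal state. For any state, dephasing the atom averages two unitary conjugations, one of them trivial, so $\rho\le2\Delta\rho$. Equation~\eqref{eq:Vbound} then gives $V\le1$ for the known process. The error is at most $[1+o(1)]/\sqrt N$ nats, however imperfect the preparation.

\subsection*{Complete decorrelation}

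Here $L=4\rho$, so $V=3$ for an unknown process and $V=0$ for a known one. For a general state, write
\begin{equation}
J=\Big[\ln\rho-\ln\Big(\frac\one2\otimes\rho_c\Big)\Big]-\Big[\ln\rho_a-\ln\frac\one2\Big]\otimes\one .
\end{equation}
Averaging over the four atomic Pauli conjugations gives $\rho\le4(\one/2)\otimes\rho_c$, and clearly $\rho_a\le2(\one/2)$. Applying Eq.~\eqref{eq:Vbound} to each bracket yields $\sqrt V\le\sqrt3+1$ for the known process, in any cavity dimension.

\subsection*{Local thermalization}

Let $\zeta_0,\zeta_1$ be the lowest two Gibbs weights, and let $x=\ln(\zeta_0/\zeta_1)$ be the photon energy in units of $k_BT$. For a known reservoir, $V=x^2/4$. For an unknown one, $\sigma=(\one/2)\otimes\zeta$, and the smallest allowed $\kappa$ is $1/\zeta_0+1/\zeta_1$. On $\{\ket{e0},\ket{g1}\}$, $L$ has diagonal entries $1/\zeta_0$ and $1/\zeta_1$, and off-diagonal entries $x/(\zeta_0-\zeta_1)$. Hence
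\begin{equation}
V=\frac{x^2}4+\frac1{2\zeta_0}+\frac1{2\zeta_1}+\frac{x^2(\zeta_0+\zeta_1)}{2(\zeta_0-\zeta_1)^2}-1 .
\end{equation}
At low temperature $V\simeq e^x/2$. As $\varepsilon\to0$, about $e^x/(2\varepsilon^2)$ runs of each state are therefore necessary and sufficient near this cycle.

At zero temperature $\Sigma$ is infinite, and only lower limits such as Eq.~\eqref{eq:wit} remain. A finite target results from skipping the cycle with probability $1/\kappa$. This replaces $\sigma$ by $(1-1/\kappa)\sigma+\rho/\kappa$, and $\Sigma$ by a skew divergence~\cite{Aud}, which is not additive. Theorem~\ref{th:up} then applies to every environment.

\section{Conclusions}\label{sec:concl}

We have answered the questions left open in Ref.~\cite{CC}. The KLU divergence is adequate for the three known decorrelating processes, with a reservoir at nonzero temperature, and for any cycle with $\rho\le\kappa\sigma$. In these cases it can be measured at the quantum limit, uniformly up to singular states. For single-copy schemes, one update of the settings together with joint atom-cavity measurements is sufficient, and neither can be dropped. Without them, every finite extensive replacement has a worst-case error of order at least $N^{-1/4}$.

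Several limitations remain. We have not optimized the constants in Theorem~\ref{th:up}, and we claim no numerical gain at the $10^4$--$10^5$ runs of Ref.~\cite{CC}. We do not claim that the dependence on $d$ is optimal. Finally, the scheme relies on outcomes of very small probability, and detector noise is known to limit adaptive tomography~\cite{AG}. Finding the optimal risk for a given noise level is the natural next step.

\appendix

\section{Stability of the tangent observable}\label{app:stab}

For positive matrices let $h(\Omega,\Omega')=\|\sqrt\Omega-\sqrt{\Omega'}\|_2$. For $0<\mu\le1$ define
\begin{equation}
g(s)=\frac5{(\mu+s)(5+s)},\quad \ell=\int_0^\infty\!g\,ds=\frac{5\ln(5/\mu)}{5-\mu}.
\end{equation}

\begin{lemma}\label{lem:stab}
Let $\Omega,\Omega'\ge\mu\one$ have blocks of trace at most $5$. For an unknown process, assume that $\Omega=A\oplus B$ and $\Omega'=A'\oplus B'$ with $A\le\kappa B$ and $A'\le\kappa B'$. Then
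\begin{equation}
\big\|[J(\Omega')-J(\Omega)]\sqrt\Omega\big\|_2\le10\kappa\ell\,h(\Omega,\Omega').
\end{equation}
\end{lemma}

\begin{proof}
Put $G=(B+s)^{-1}$, $G'=(B'+s)^{-1}$ and $W=\sqrt B-\sqrt{B'}$. The resolvent identity reads
\begin{equation}\label{eq:res}
G'-G=G'\big(\sqrt{B'}\,W+W\sqrt B\big)G .
\end{equation}
The spectra lie in $[\mu,5]$, so
\begin{equation}\label{eq:norms}
\begin{gathered}
\|G\sqrt B\|,\ \|G'\sqrt{B'}\|\le\sqrt g,\qquad \|GB\|,\ \|G'B'\|\le1,\\
\|G'\|\,\|GB\|\le g .
\end{gathered}
\end{equation}
Thus $\|(G'-G)\sqrt B\|_2\le2g\|W\|_2$. Since $\ln B-\ln B'=\int_0^\infty(G'-G)\,ds$,
\begin{equation}\label{eq:log}
\|(\ln B-\ln B')\sqrt B\|_2\le2\ell\|W\|_2 .
\end{equation}
The same holds for $A$, with $W_A=\sqrt A-\sqrt{A'}$. Also, $A\le\kappa B$ gives $\|T\sqrt A\|\le\sqrt\kappa\,\|T\sqrt B\|$ for every $T$, and likewise for $\|\cdot\|_2$. Hence
\begin{equation}\label{eq:K}
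\|(K'-K)\sqrt A\|_2\le2\ell\big(\|W_A\|_2+\sqrt\kappa\,\|W\|_2\big).
\end{equation}

The integrand of $L'-L$ equals
\begin{equation}\label{eq:split}
G'A'(G'-G)+G'(A'-A)G+(G'-G)AG .
\end{equation}
Writing $A=\sqrt B\,M\sqrt B$ with $0\le M\le\kappa$, we get
\begin{gather*}
\|GAG\|\le\kappa g,\qquad\|GAG\sqrt B\|\le\kappa\sqrt g,\\
\|\sqrt B\,GAG\sqrt B\|\le\kappa\|GB\|,
\end{gather*}
and the same with primes. Multiply Eq.~\eqref{eq:split} by $\sqrt B$ on the right. By Eqs.~\eqref{eq:res} and~\eqref{eq:norms}, the first and third terms each have Hilbert-Schmidt norm at most $2\kappa g\|W\|_2$. In the second, insert $A-A'=\sqrt{A'}\,W_A+W_A\sqrt A$. Since $\|G'\sqrt{A'}\|\le\sqrt{\kappa g}$ and $\|\sqrt A\,G\sqrt B\|\le\sqrt\kappa\,\|GB\|$, its norm is at most $2\sqrt\kappa\,g\|W_A\|_2$. Integrating and adding Eq.~\eqref{eq:K} proves the claim for an unknown process.

For a known process, $J(\Omega')-J(\Omega)$ is a signed sum of at most three terms $\Lambda^\dagger(T)$, with $T=\ln\Lambda\Omega'-\ln\Lambda\Omega$. Here $\Lambda$ is the identity, $\Delta$ or a partial trace, so the spectra of $\Lambda\Omega$ and $\Lambda\Omega'$ lie in $[\mu,5]$. The Kadison-Schwarz inequality and Eq.~\eqref{eq:log} give
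\[
\|\Lambda^\dagger(T)\sqrt\Omega\|_2\le\|T\sqrt{\Lambda\Omega}\|_2\le2\ell\,h(\Lambda\Omega,\Lambda\Omega').
\]
Channels do not decrease $\Tr\sqrt\Omega\sqrt{\Omega'}$~\cite{Petz}, so they do not increase $h$. The total is at most $6\ell\,h(\Omega,\Omega')$.
\end{proof}

We also need to remove the shift. For $\omega\in\cC$ and $\mu\le1/d$,
\begin{align}
\|[J(\omega+\mu)-J(\omega)]\sqrt\omega\|_2&\le C\kappa\ell\sqrt{d\mu},\label{eq:shiftJ}\\
|\Sigma_\mu(\omega)-\Sigma(\omega)|&\le C\kappa\ell\,d\mu .\label{eq:shiftS}
\end{align}
For the first bound, apply Lemma~\ref{lem:stab} to the shifts $4^{-i}\mu$ and $4^{-i-1}\mu$, whose distance $h$ is at most $2^{-i}\sqrt{2d\mu}$, and sum over $i\ge0$. As $\mu\to0$, $J(\omega+\mu)\sqrt\omega$ tends to $J(\omega)\sqrt\omega$. Indeed, the support of $\rho$ lies in that of every operator whose logarithm is taken, and $L$ is block diagonal with respect to the support of $\sigma$. For the second bound, integrate $|\partial_\mu\Sigma_\mu|\le Cd[\kappa+\ln(5/\mu)]$.

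By Eq.~\eqref{eq:shiftJ}, $\sqrt V$ is a uniform limit of continuous functions. Hence $V$ is continuous on $\cC$.

\section{Accuracy of adaptive least squares}\label{app:tomo}

Write $[X]_p=(\E|X|^p)^{1/p}$, and set
\[
u_j=h(\Omega_j,\omega),\qquad z_j=\|\omega_j-\omega\|_{\Omega_{j-1}} .
\]
Equation~\eqref{eq:H} shows that $H_j$ is nonincreasing and
\begin{equation}\label{eq:Hsize}
\eta\le\theta\le H_j\le C\eta^{1-2^{-j}} .
\end{equation}
For Hermitian block-diagonal $X$ and $T$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:dual}
|\Tr XT|\le\sqrt2\,\|X\|_\Omega\,\|T\sqrt\Omega\|_2 .
\end{equation}

\begin{lemma}\label{lem:tomo}
For any compact convex $\cC$ containing $\omega$,
\[
[h(\omega_j,\omega)]_4\le H_j,\quad[u_j]_4\le3H_j,\quad[z_{j+1}]_4\le16\eta .
\]
\end{lemma}

\begin{proof}
We use induction on $j$. The first bound holds for $j=0$, since $h(\omega_0,\omega)\le2$. The first bound implies the second, because $h(\Omega_j,\omega_j)\le\sqrt2H_j$.

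For the third, condition on $\Omega_j$ and abbreviate $u=u_j$, $H=H_j$, $z=z_{j+1}$. Let $\xi$ collect the records~\eqref{eq:xi} from one run of each block. Equation~\eqref{eq:povm} gives $\E\xi=\omega$ and $\E|\xi_{il}|^2\le d(\omega_{ii}+\omega_{ll})$. Put $e_i=\|(\sqrt\omega-\sqrt{\Omega_j})\ket i\|^2$. Then $\omega_{ii}\le2a_i+2e_i$, $\sum_ie_i=u^2$ and $a_i\ge H^2/d$. Therefore
\[
\E\|\xi\|_{\Omega_j}^2\le4d^3(1+u/H)^2,\qquad\|\xi\|_{\Omega_j}^2\le2d^3/H^2 .
\]
The mean of $n$ independent copies of a centered vector $Y$ in a Hilbert space has fourth moment at most $3(\E\|Y\|^2)^2/n^2+\E\|Y\|^4/n^3$. Apply this to $Y=\xi-\omega$, using $\E\|Y\|^4\le16\,\E\|\xi\|^4$ and $nH^2\ge1$:
\[
\E\|\bar\omega_{j+1}-\omega\|_{\Omega_j}^4\le256\,\eta^4(1+u/H)^4 .
\]
Projection onto $\cC$ does not increase the distance to $\omega$. Averaging over $\Omega_j$ gives $[z]_4\le4\eta(1+3)=16\eta$.

It remains to bound $h(\omega_{j+1},\omega)$. Let $\rho$ and $\rho'$ be corresponding blocks of $\omega$ and $\omega_{j+1}$, with fidelity $F$. There is an orthonormal basis in which their diagonals $p,p'$ satisfy $\sum_i\sqrt{p_ip_i'}=\sqrt F$~\cite{FC}. Let $T$ be diagonal in this basis, with entries
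\[
t_i=\frac{\sqrt{p_i'}-\sqrt{p_i}}{\sqrt{p_i'}+\sqrt{p_i}}\qquad(0/0=0),
\]
and put $b^2=2-2\sqrt F$. Then $\|T\|\le1$, $\Tr(\rho'-\rho)T=b^2$ and $\|T\sqrt\rho\|_2\le b$. Equation~\eqref{eq:dual} gives $b^2\le\sqrt2\,z(b+u)$, so $b\le\sqrt2\,z+(\sqrt2\,zu)^{1/2}$.

H\"older's inequality gives $F\le\|\rho^{1/4}\rho'^{1/4}\|_2^2=\Tr\sqrt\rho\sqrt{\rho'}$, whence $h(\rho,\rho')^2\le2b^2$. Summing over the blocks, $h(\omega_{j+1},\omega)\le3(z+\sqrt{zu})$. Thus
\[
[h(\omega_{j+1},\omega)]_4\le48\eta+3\sqrt{48\eta H_j}.
\]
If $\theta=10^3\eta$, the right side is at most $(0.05+0.66)H_{j+1}$. If $\theta=2$, then $H_{j+1}=2$ and the bound is trivial.
\end{proof}

\section{Risk of the estimator}\label{app:up}

We prove Theorem~\ref{th:up}. Write $\Omega=\Omega_{k-1}$, $u=u_{k-1}$ and $H=H_{k-1}$. Since $1/N\le H^2/d$ and $H\le2$, Lemma~\ref{lem:stab} applies to $\Omega$ with $\mu=1/N$. Note also that $\sqrt{d\mu}\le\eta\le H$. Decompose the error as
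\begin{equation}\label{eq:decomp}
\hat\Sigma-\Sigma(\omega)=Z+r+[\Sigma_\mu(\omega)-\Sigma(\omega)],
\end{equation}
where $Z=\bar J-\Tr\omega J(\Omega)$ and
\[
r=\Sigma_\mu(\omega_k)-\Sigma_\mu(\omega)-\Tr[(\omega_k-\omega)J(\Omega)].
\]

Let $X_t=(1-t)\omega+t\omega_k+\mu\one$. The blocks of $\omega_k-\omega$ are traceless, so
\[
r=\int_0^1\Tr\big\{(\omega_k-\omega)[J(X_t)-J(\Omega)]\big\}\,dt .
\]
The square root is operator concave, so $h(X_t,\Omega)^2$ is convex in $t$ and is largest at an endpoint. Equation~\eqref{eq:dual} and Lemma~\ref{lem:stab} therefore give
\[
|r|\le15\kappa\ell\,z_k\big[u+h(\omega_k,\omega)+\sqrt{2d\mu}\,\big].
\]
By Lemma~\ref{lem:tomo} and the Cauchy-Schwarz inequality, $[r]_2\le C\kappa\ell\eta H$.

Given $\Omega$, the variable $Z$ is centered, with variance $v_\omega(J(\Omega))/m$. The function $\sqrt{v_\omega(T)}$ is a seminorm bounded by $\|T\sqrt\omega\|_2\le\|T\sqrt{\omega+\mu}\|_2$. Apply Lemma~\ref{lem:stab} with weight $\omega+\mu$, and then Eq.~\eqref{eq:shiftJ}:
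\begin{equation}\label{eq:var}
\Big|\sqrt{v_\omega(J(\Omega))}-\sqrt{V(\omega)}\Big|\le C\kappa\ell\big(u+\sqrt{d\mu}\big).
\end{equation}
Since $m^{-1/2}\le\eta$, we obtain $[Z]_2\le\sqrt{V/m}+C\kappa\ell\eta H$.

The last term of Eq.~\eqref{eq:decomp} is at most $C\kappa\ell\eta H$ by Eq.~\eqref{eq:shiftS}. Finally $\ell\le C\ln N$, and Eq.~\eqref{eq:Hsize} gives $\eta H\le C(d^3/n)^{1-2^{-k}}$. This proves Eq.~\eqref{eq:main}.

For the parameters of Eq.~\eqref{eq:eff}, the last two terms of Eq.~\eqref{eq:decomp} have root mean square $o(N^{-1/2})$. By Eq.~\eqref{eq:var}, $v_\omega(J(\Omega))\to V$ in probability. The outcomes of $J(\Omega)$ are $O(\ln N)$ in size. If $V>0$, the Berry-Esseen theorem, applied conditionally on $\Omega$, shows that $\sqrt{N/V}(\hat\Sigma-\Sigma)$ tends to a standard normal variable. Chebyshev's inequality gives consistency of the sample variances.

\section{Lower bounds}\label{app:low}

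\emph{Proof of Theorem~\ref{th:cr}.} The upper bound is Eq.~\eqref{eq:eff}. Interior points of $\cC$ are dense and $V$ is continuous. It therefore suffices to prove the lower bound $V(\omega)$ for each interior $\omega\in\mathcal U$ with $V(\omega)>0$.

Let $J_0$ be $J(\omega)$ with the mean subtracted in each block, and consider
\[
\omega(t)=\omega+\tfrac t2(J_0\omega+\omega J_0),
\]
which lies in $\mathcal U$ for small $t$. At $t=0$ we have $\partial_t\Sigma=V$, and the symmetric logarithmic derivative is $J_0$. The quantum Fisher information $I(t)$, summed over the blocks, is thus continuous with $I(0)=V$.

Any measurement on all runs has Fisher information at most $NI(t)$~\cite{BC}. Take a smooth prior on $[-t_0,t_0]$ that vanishes at the endpoints and has finite Fisher information $I_0$. The van Trees inequality~\cite{GL} gives
\[
\sup_{\mathcal U}R\ge\frac{(\E\,\partial_t\Sigma)^2}{N\,\E I(t)+I_0},
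\]
with expectations over the prior. Multiply by $N$, let $N\to\infty$, and then let $t_0\to0$.\hfill$\square$

\medskip
\emph{Blind directions.} Let $\ket\phi=(\ket{e0}-\ket{g1})/\sqrt2$. For $U\in SU(2)$ acting on the atom, let $\phi_U$ and $\psi_U$ be the projectors onto $U\ket\phi$ and $U\ket\psi$. For either projector $P$, define
\begin{equation}
\chi(P,\delta)=(1-\delta)\frac{\one-P}{d-1}+\delta P .
\end{equation}
Refining a measurement loses no information. We may thus assume rank-one effects $w_i\ket{v_i}\bra{v_i}$, with unit vectors $\ket{v_i}$ and $\sum_iw_i=d$. For a local scheme these can be taken to be product vectors. Sums become integrals for continuous outcomes.

Put $y_i=\bra{v_i}P\ket{v_i}$. In one run, the relative entropy of the outcome law of $\chi(P,\delta)$ to that of $\chi(P,0)$ is at most their chi-squared divergence. The latter is at most
\begin{equation}\label{eq:chi}
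\delta^2(d-1)\sum_i\frac{w_i}{1-y_i}.
\end{equation}
For product vectors $y_i\le1/2$, because $P$ is maximally entangled. The expression~\eqref{eq:chi} is then at most $2d^2\delta^2$.

For a fixed scheme, the same bound holds on average over Haar-random $U$. To see this, expand $U$ in the identity and $i$ times the Pauli matrices. Its coefficient vector $\mathbf x$ is uniform on the real sphere $S^3$, and these four matrices map $\ket\phi$, or $\ket\psi$, to orthonormal vectors. Hence $y_i=(\mathbf a\cdot\mathbf x)^2+(\mathbf b\cdot\mathbf x)^2$ with $|\mathbf a|^2+|\mathbf b|^2\le1$. By convexity,
\[
\E\frac1{1-y_i}\le\E\frac1{1-x_0^2}=\frac2\pi\int_0^\pi\frac{\sin^2\alpha}{\sin^2\alpha}\,d\alpha=2 .
\]

Now set $\delta_N=1/(12d\sqrt N)$ and sum over at most $2N$ runs, using the chain rule for adaptive schemes. For a suitable $U$ and all $\delta\le\delta_N$, the full records for $\delta$ and for $0$ have relative entropy at most $1/36$. By Pinsker's inequality, their total variation distance is below $1/8$.

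We combine this with Le Cam's two-point argument. Suppose that two hypotheses give records within total variation $1/4$, and that their target values differ by $\Gamma$. Under one of them, any estimator errs by at least $\Gamma/2$ with probability at least $3/8$. Thus
\begin{equation}\label{eq:lecam}
\max R\ge3\Gamma^2/32 .
\end{equation}

\emph{Proof of Theorem~\ref{th:fixed}(b).} Let $\delta=\delta_N$. First take $\sigma=\one/d$, with $\rho=\chi(\phi_U,0)$ or $\rho=\chi(\phi_U,\delta)$. Both pairs lie in $\cC$, and
\[
\Gamma\ge\delta\ln\frac1{\delta d}\ge\frac\delta2\ln N .
\]
Next take $\rho=\chi(\phi_U,w)$ with $w=\kappa\delta/2<1$, and $\sigma=\chi(\phi_U,\delta)$ or $\sigma=\chi(\phi_U,\delta/2)$. Both pairs lie in $\cC$. Their records are within total variation $1/4$ by the triangle inequality. Since $\kappa\ge2$ and $\delta\le1/48$,
\[
\Gamma=w\ln2-(1-w)\ln\frac{1-\delta/2}{1-\delta}\ge\frac{\kappa\delta}{12}.
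\]
Equation~\eqref{eq:lecam}, applied to the two tests, proves (b).

\emph{Proof of (a).} Replace $\chi(\phi_U,0)$ by
\[
\chi'=(1-\nu)\psi_U+\nu\chi(\phi_U,0),
\]
and compare $\chi'$ with $(1-\delta)\chi'+\delta\phi_U$. Choose $\nu>0$ small, and restrict $U$ to a small neighborhood of the identity, of Haar measure $\nu'>0$. Both states then lie in $\mathcal U$ for small $\delta$. The bound on the relative entropy of the records grows by at most $1/(\nu\nu')$, so we take $\delta=\sqrt{\nu\nu'}\,\delta_N$.

Since $\chi'\phi_U=0$, the entropies $S(\rho)$ of the two states differ by at least $\delta\ln[1/(\delta d)]$. The marginals and the dephased version of $\chi'$ are at least $\nu\one/(2d)$, because those of $\phi_U$ have norm at most $1/2$. All other terms of Eq.~\eqref{eq:three} therefore change by $O(\delta)$. Hence $\Gamma\ge\delta[\frac12\ln N-O(1)]$, and Eq.~\eqref{eq:lecam} proves (a).

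\emph{Attainability.} For a fixed informationally complete measurement, apply linear inversion and project onto $\cC$ in Hilbert-Schmidt norm. This gives $\hat\omega$ with $\E\|\hat\omega-\omega\|_1^2=O(1/N)$. The gradient of $\Sigma_{1/N}$ on $\cC$ has norm $O(\kappa+\ln N)$. Together with Eq.~\eqref{eq:shiftS}, this shows that $\Sigma_{1/N}(\hat\omega)$ has risk $O[(\kappa^2+\ln^2N)/N]$.\hfill$\square$

\section{Extensive quantifiers}\label{app:rep}

We prove Theorem~\ref{th:rep}. For $0<p\le1$, let $\mathsf E_p$ be the pair of distributions $(1-p,0,p)$ and $(0,1-p,p)$.

A stochastic map turns $\mathsf E_p$ into any pair $(P,P')$ with $\sum_i\min(P_i,P_i')\ge p$. It sends the third symbol to the normalized minimum of $P$ and $P'$, and the other two symbols to the normalized remainders. Together with coarse graining, this shows that $\mathsf E_p\otimes\mathsf E_{p'}$ and $\mathsf E_{pp'}$ can be converted into each other.

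The function $p\mapsto\cQ(\mathsf E_p)$ is therefore monotone and additive under products. It is finite for $p\ge1/4$, so it equals $q\ln(1/p)$ for a constant $q$. The ideal dephasing pair, $(1,0)$ and $(\frac12,\frac12)$, can be obtained from $\mathsf E_{1/2}$. Hence $q\ge1$.

Apply the same conversion to $M$ copies of $(P,P')$. Chernoff's theorem~\cite{Chernoff} states that $M^{-1}\ln\sum\min(P^{\otimes M},P'^{\otimes M})$ tends to $\inf_{0<s<1}\ln\sum_iP_i^sP_i'^{\,1-s}$. By additivity,
\begin{equation}\label{eq:cher}
\cQ(P,P')\le-q\inf_{0<s<1}\ln\sum_iP_i^sP_i'^{\,1-s}.
\end{equation}

Now take the commuting states $\rho=\chi(\phi_U,\delta)$ and $\sigma=\chi(\psi_U,\delta)$. At $\delta=0$ they are interconvertible with $\mathsf E_p$ for $p=(d-2)/(d-1)$, so $\cQ=q\ln(1/p)$. At $\delta=\delta_N$, symmetry and convexity place the infimum in Eq.~\eqref{eq:cher} at $s=1/2$. There the sum equals
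\[
(1-\delta)p+2\sqrt{\frac{\delta(1-\delta)}{d-1}}\ \ge\ p\big(1+\sqrt{\delta/d}\big).
\]
Both pairs have $F\ge p^2\ge4/9$, and their values of $\cQ$ differ by at least $\ln(1+\sqrt{\delta_N/d})$. For a suitable $U$, their records are within total variation $1/8$ by Appendix~\ref{app:low}. Equation~\eqref{eq:lecam} gives the lower bound $cN^{-1/4}$.

For the upper bound, run adaptive least squares with $\cC=\{F\ge1/16\}$. This set is convex because $\sqrt F$ is jointly concave. H\"older's inequality gives
\[
\big|\sqrt{F(\omega_k)}-\sqrt{F(\omega)}\big|\le\sqrt2\,h(\omega_k,\omega).
\]
On $\cC$, $-\ln F$ is a Lipschitz function of $\sqrt F$. Lemma~\ref{lem:tomo} and Eq.~\eqref{eq:Hsize} then bound the root-mean-square error of $-\ln F(\omega_k)$ by $C\eta^{1-2^{-k}}$.\hfill$\square$

\end{document}
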